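\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}

\title{A Lagrangian Multiplier Preserving $1.634$-Approximation\\
for the Prize-Collecting TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a randomized Lagrangian multiplier preserving
$1.634$-approximation algorithm for the prize-collecting travelling
salesman problem and for its path version. This improves the factor
of $2$ of Goemans and Williamson \cite{GW}. We reduce the problem, with
an arbitrarily small loss, to rounding a fractional family of closed
walks through a common vertex. We round such a family by combining
independent sampling with an algorithm of Alimi \cite{Alimi}.
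\end{abstract}

\section{Introduction}

Let $V$ be a set of $n$ vertices with a metric $c$ (distinct vertices
may be at distance zero), let $s,t\in V$, and let $\pi_v\geq 0$ be a
penalty for each $v\in V$. For a walk $W$, we write $c(W)$ for its
length, and we also use $W$ for the set of vertices it visits. The
prize-collecting stroll problem asks for an $s$-$t$ walk $W$ minimizing
$$c(W)+\pi(V\setminus W).$$
The case $s=t$ is the prize-collecting travelling salesman problem
(PC-TSP). Repeated visits can always be shortcut. An
$\alpha$-approximation algorithm is \emph{Lagrangian multiplier
preserving} (LMP) if its output $W$ satisfies
\begin{equation}\label{eq:lmp}
c(W)+\alpha\,\pi(V\setminus W)\leq
\alpha\left(c(O)+\pi(V\setminus O)\right)
\end{equation}
for every $s$-$t$ walk $O$. This stronger guarantee is the one needed
when the penalties are multipliers for a constraint on the number of
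vertices visited. Guarantees of this type underlie the algorithms for
$k$-MST, $k$-TSP and minimum latency \cite{CRW,Garg,CGRT}.

Bienstock et al.~\cite{Bienstock} obtained a $2.5$-approximation for
PC-TSP, and Goemans and Williamson \cite{GW} a $2$-approximation which
is LMP; see \cite{CRW}, and \cite{CGRT} for paths. Archer et
al.~\cite{Archer} used the LMP property to get below $2$, and Goemans
\cite{Goemans} reached $1.91457$ by combining it with threshold
rounding. The ratio then went down to $1.774$ \cite{BN}, $1.599$
\cite{BKN} and $1.556$ \cite{Li}, and Alimi \cite{Alimi} has just
brought it slightly below $3/2$. None of these improved guarantees is of
the form (\ref{eq:lmp}). For the prize-collecting Steiner tree problem,
Gholami et al.~\cite{Gholami} recently obtained an LMP factor of
$2\sqrt2-1+\eps$. For tours and paths, the best LMP factor we know of in
the literature is still $2$.

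In this paper we obtain the LMP factor $1.634$ for both tours and paths
(Theorem~\ref{thm:main}). The guarantee is relative to the integral
optimum, and the running time is a polynomial of very large degree. We
do not reach the factor $3/2$ of Christofides' algorithm.

It is convenient to view $\pi$ as prizes. After multiplying $\pi$ by
$\alpha$, inequality (\ref{eq:lmp}) reads
\begin{equation}\label{eq:profit}
\pi(W)-c(W)\geq \pi(O)-\alpha\, c(O).
\end{equation}
In Section~\ref{sec:round} we achieve this when $O$ is replaced by a
given fractional family of closed walks through one vertex. Finding a
good family is the main difficulty, since the dual separation problem is
PC-TSP itself. In Section~\ref{sec:sparse} we show that it can be done
when no ball contains a long profitable walk. In
Section~\ref{sec:dense} we remove such balls, one scale at a time, with
a total loss that does not depend on the number of scales.

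\section{Combining Two Rounding Algorithms}\label{sec:round}

In this section $c$ may be any nonnegative length function on the
complete graph, and $r$ is a root vertex. We first recall what the
primal-dual algorithm of \cite{GW} provides. That further roots can be
chosen after the growth phase is due to Archer et al.~\cite{Archer}; the
inequality in (ii) is \cite[Lemma 4.2]{Alimi}.

\begin{prop}[Goemans and Williamson; Archer et al.]\label{prop:gw}
Given budgets $b_v\geq0$, one can find in polynomial time numbers
$\lambda_{S,v}\geq 0$, for $v\in S\subseteq V\setminus\{r\}$, such that
the following holds for $\lambda_S=\sum_v\lambda_{S,v}$ and
$p_v=\sum_S\lambda_{S,v}$.
\begin{enumerate}
\item[(i)] $p_v\leq b_v$ for all $v$, and
$\sum_{S:e\in\delta(S)}\lambda_S\leq c_e$ for all edges $e$.
\item[(ii)] For any $Q\subseteq V$ with $r\in Q$, one can find in
polynomial time a forest $F$ with $Q\subseteq V(F)$, each component of
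which meets $Q$, such that
$$c(F)+2b(V\setminus V(F))\leq 2\sum_{S:S\cap Q=\emptyset}\lambda_S.$$
If $Q=\{r\}$, then $p_v=b_v$ for all $v\notin V(F)$.
\end{enumerate}
\end{prop}

Suppose now that we are given closed walks $C$ through $r$ with weights
$\mu_C\geq0$, and a vector $y\in[0,1]^V$ with $y_r=1$ and
$y_v\leq\sum_{C\ni v}\mu_C$ for $v\neq r$. Let $L=\sum_C\mu_C\,c(C)$.

The first algorithm samples walks and adds a doubled forest. Sampling
followed by such a completion has been used for the multi-path TSP by
B\"ohm et al.~\cite{Boehm}.

\begin{prop}\label{prop:sample}
Let $\gamma>0$ be rational and let $g(z)=e^{-\gamma z}-e^{-\gamma}z$.
One can find in polynomial time a closed walk $T$ through $r$ with
$$c(T)+\pi(V\setminus T)\leq(\gamma+2e^{-\gamma})L+\sum_v g(y_v)\pi_v.$$
\end{prop}

\begin{proof}
Apply Proposition~\ref{prop:gw} with $b=\pi/4$. Select each $C$
independently with probability $\min(1,\gamma\mu_C)$, and let $Q$
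consist of $r$ and the vertices of the selected walks. These walks and
two copies of the forest $F$ form a closed walk $T$ with
\begin{equation}\label{eq:sample}
c(T)+\pi(V\setminus T)\leq\sum_{C\text{ selected}}c(C)
+4\sum_{S:S\cap Q=\emptyset}\lambda_S.
\end{equation}
Let $h_S$ be the total weight of the walks meeting $S$. Each of them
crosses $\delta(S)$ at least twice, so $2\sum_S\lambda_Sh_S\leq L$. As
$g$ is decreasing, for every $v\in S$ we have
$$\Pr[S\cap Q=\emptyset]\leq e^{-\gamma h_S}
=e^{-\gamma}h_S+g(h_S)\leq e^{-\gamma}h_S+g(y_v).$$
The right side of (\ref{eq:sample}) therefore has expectation at most
$\gamma L+2e^{-\gamma}L+4\sum_vp_v\,g(y_v)$. Here $4p_v\leq\pi_v$ and
$g(y_v)\geq0$. The method of conditional expectations, applied to the
right side of (\ref{eq:sample}), makes the algorithm deterministic.
\end{proof}

The second algorithm is of Christofides type. We quote it from
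\cite{Alimi}.

\begin{prop}[Alimi]\label{prop:alimi}
Given budgets $\beta_v\geq0$ with $\beta_r=0$, one can find in
polynomial time a set $H\ni r$ and a closed walk $T$ through $r$ with
the following property. If $x\geq0$ and $z\in[0,1]^V$ satisfy $z_r=1$
and $x(\delta(S))\geq2z_v$ for all $v\in S\subseteq V\setminus\{r\}$,
then
$$c(T)+\pi(V\setminus T)\leq\frac32c(x)+\sum_{v\in H}4(1-z_v)\beta_v
+\sum_{v\notin H}\left(\Big(1-\frac{z_v}{4}\Big)\pi_v
-2z_v\beta_v\right).$$
\end{prop}

This is the sum of the inequalities in Lemmas 2.1 and 2.2 of
\cite{Alimi}, the second being applied to the fractional join given by
the first.

Fix a rational $\sigma\geq1$. Let $x_e$ be $\sigma$ times the
$\mu$-weighted number of traversals of $e$, and let
$z_v=\min(1,\sigma y_v)$. These satisfy the cut constraints. For
$v\neq r$ we choose $\beta_v=\pi_v(1-z_v/4)/(4-2z_v)$, which makes the
two possible contributions of $v$ equal. We get a closed walk with
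\begin{equation}\label{eq:chr}
c(T)+\pi(V\setminus T)\leq\frac32\sigma L+\sum_v m(z_v)\pi_v,
\qquad m(z)=\frac{(1-z)(4-z)}{4-2z}.
\end{equation}

On $[0,1]$ we have $g(z)\leq1-z\leq m(z)$. Thus the first algorithm pays
less penalty than it is allowed to, while the second pays more but is
shorter. We balance the two as in \cite{Goemans}.

\begin{thm}\label{thm:round}
Let $\gamma=5/6$ and $\sigma=1.02$. The better of the walks in
Proposition~\ref{prop:sample} and in (\ref{eq:chr}) satisfies
$$\pi(T)-c(T)\geq\sum_v\pi_vy_v-\alpha_0L,
\qquad\text{where }\alpha_0=1.6336.$$
\end{thm}

\begin{proof}
Take the first walk with probability $3/5$ and the second with
probability $2/5$. The coefficient of $L$ in the expected cost is
$$\frac35\Big(\frac56+2e^{-5/6}\Big)+\frac25\cdot1.53
=1.63351\cdots<\alpha_0.$$
It remains to show that, for $0\leq y\leq1$,
$$\frac35\,g(y)+\frac25\,m(\min(1,\sigma y))\leq1-y.$$
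This is clear for $y=0$. If $\sigma y\geq1$, the second term vanishes,
and $g(y)\leq1-y$ because $g$ is convex with $g(0)=1$ and $g(1)=0$. For
$0<y<1/\sigma$, the identity $1-m(z)=z/2+z/(4-2z)$ turns the inequality
into $G(y)\geq1$, where
$$G(y)=\frac35\left(e^{-\gamma}+\int_0^\gamma e^{-uy}\,du\right)
+\frac25\left(\frac\sigma2+\frac{\sigma}{4-2\sigma y}\right).$$
The function $G$ is convex on $[0,1]$. At $y=3/4$ the two brackets equal
$1.05424\cdots$ and $0.92295\cdots$, and their derivatives equal
$-0.23146\cdots$ and $0.34106\cdots$. Hence $G(3/4)>1.0017$ and
$-0.003<G'(3/4)<0$. The tangent at $3/4$ lies above $1$ on $[0,1]$, and
so does $G$.
\end{proof}

\section{Sparse Instances}\label{sec:sparse}

From now on $c$ is a metric. A walk is \emph{$\theta$-thin} if each of
its subwalks $P$ satisfies $c(P)\leq\theta\diam(P)$, where $\diam(P)$ is
the largest distance between two vertices of $P$. One can compete with
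thin walks almost without loss. The method is to guess the edges in
cuts that are crossed few times and to recurse between these cuts. It
comes from Blum et al.~\cite{Blum}, Traub and Vygen \cite{TV}, and
Traub, Vygen and Zenklusen \cite{TVZ}; Li \cite{LiStroll} has used it
with prizes.

\begin{prop}\label{prop:thin}
Fix $\theta\geq1$ and $\eta>0$. Given $U\subseteq V$, prizes $w\geq0$
and $a,b\in U$, one can find in polynomial time an $a$-$b$ walk $W$ in
$U$ such that $w(W)-c(W)\geq w(P)-(1+\eta)c(P)$ for every $\theta$-thin
$a$-$b$ walk $P$ in $U$.
\end{prop}

\begin{proof}
Let $q$ be a constant, determined below. An \emph{annulus} is a set
$\{v:d_1<c(z,v)\leq d_2\}$ with $z\in U$ and
$-\infty\leq d_1<d_2\leq\infty$. A \emph{cell} is the intersection of
$U$ with at most $q$ annuli. A \emph{task} is a cell $A$ with a list of
at most $q$ pairs of vertices of $A$. A solution of the task consists of
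one walk in $A$ for each pair, joining that pair. Its value is the prize
of the union of the walks minus their total length. There are
polynomially many tasks.

In order of increasing $|A|$, we store for each task the best of the
following solutions. (For an empty list we store the empty solution.)
\begin{enumerate}
\item[(a)] Join each pair by an edge. Add two copies of the forest of
Proposition~\ref{prop:gw} on $A$, with budgets $w/4$ and with all
endpoints as roots.
\item[(b)] Partition $A$ into two nonempty cells, choose a task on each,
and concatenate their stored walks by additional edges to get a
solution. All ways of doing so are tried.
\end{enumerate}
We return the walk stored for $U$ and the pair $(a,b)$.

For the analysis, call the maximal subwalks of $P$ in a cell $A$ the
\emph{pieces} of $A$, and let $\ell(A)$ be their total length. If there
are at most $q$ pieces, their endpoints define a task. Let
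$\mathrm{loss}(A)$ be $w(P\cap A)-\ell(A)$ minus the value stored for
this task.

In (a), a set $S$ that meets $P$ but contains no endpoint is crossed by
a piece, so these sets have total $\lambda_S$ at most $\ell(A)$. The
sets missing $P$ have total $\lambda_S$ at most $w(A\setminus P)/4$.
Hence $2c(F)+w(A\setminus V(F))\leq4\ell(A)+w(A\setminus P)$. The edges
joining the pairs cost at most $\ell(A)$, and therefore
$\mathrm{loss}(A)\leq4\ell(A)$. By (b),
$\mathrm{loss}(A)\leq\mathrm{loss}(A_1)+\mathrm{loss}(A_2)$ whenever $A$
is split into $A_1$ and $A_2$ and all three are cells with at most $q$
pieces.

Consider a cell $A$ with pieces $P_1,\ldots,P_k$. Let $f_i$ be the
distance from the first vertex of $P_i$, and let $M=4\theta k$. A
threshold $d\geq0$ for $f_i$ \emph{cuts} an edge if exactly one end $v$
of the edge has $f_i(v)\leq d$. It is \emph{good} if it cuts at most $M$
edges of $P_1,\ldots,P_k$, counted with multiplicity. An edge $e$ is cut
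by thresholds of total measure at most $c_e$. So the thresholds for
$f_i$ that are not good have measure at most $\ell(A)/M$. On the other
hand, every threshold below $\diam(P_i)/2$ cuts an edge of $P_i$. The
edges of $P_i$ cut by good thresholds for $f_i$ thus have length at
least $c(P_i)/(2\theta)-\ell(A)/M$. Summed over $i$, this is
$\ell(A)/(4\theta)$.

In one \emph{round}, we split $A$ repeatedly in two, along all good
thresholds for all of $f_1,\ldots,f_k$. Every set that occurs is the
intersection of $A$ with at most $k$ annuli, and has at most $k+2kM$
pieces. The values of $\ell$ on the final sets sum to at most
$(1-1/(4\theta))\ell(A)$.

Start from $U$, which has one piece, and apply rounds recursively to a
constant depth $h$ with $4(1-1/(4\theta))^h\leq\eta$. The numbers of
annuli and of pieces stay below a constant depending only on $\theta$
and $\eta$, which we take as $q$. Then
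$\mathrm{loss}(U)\leq\eta\,c(P)$.
\end{proof}

We now fix the constants
$$\eps=10^{-7},\qquad\alpha_1=(1+\eps)^3\alpha_0,\qquad
\alpha_2=\alpha_1+6\eps,$$
$$\Gamma=7\cdot2^{1/\eps},\qquad K=1056\,\Gamma/\eps,\qquad
\kappa=(12K+13)\Gamma.$$
Let $B(z,D)=\{v:c(z,v)\leq D\}$. We call a vertex $z$ \emph{$D$-sparse}
if there is a closed walk $X$ through $z$ in $B(z,D)$, with
$c(X)\leq KD$, such that every $\kappa$-thin walk $P$ in $B(z,D)$
starting at $z$ satisfies
$$\pi(P\setminus X)\leq\frac54\,c(P)+(K+1)D.$$
Let $D_0>0$ be smaller than every positive distance, and let
$D_i=\Gamma^iD_0$. The instance is \emph{sparse up to level $j$} if
every vertex is $D_i$-sparse for $1\leq i\leq j$. For a family
$\mathcal P$ of walks, $\pi(\mathcal P)$ is the prize of their union and
$c(\mathcal P)$ is their total length.

\begin{lem}\label{lem:optthin}
Let the instance be sparse up to level $j$, and let
$3/2\leq\alpha\leq2$. Let $\mathcal P$ be a family of walks in
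$U\subseteq V$ such that $\pi(\mathcal P)-\alpha c(\mathcal P)$ cannot
be increased by replacing a subwalk by a walk in $U$ with the same ends.
Then, for any $\Lambda$, each subwalk of length at most $\Lambda D_j$ is
$\max(\kappa,\Lambda)$-thin.
\end{lem}

\begin{proof}
For a subwalk $P$ with $0<\diam(P)\leq D_j$, let $D(P)$ be the smallest
$D_i$ that is at least $\diam(P)$. Then $i\geq1$ and
$D(P)<\Gamma\diam(P)$. It suffices to show that $c(P)\leq12(K+1)D(P)$
for all such $P$.

Take a counterexample $P$ with the fewest edges, and let $D=D(P)$.
Removing its last edge shows that $c(P)\leq(12K+13)D$. With minimality,
this implies that $P$ is $\kappa$-thin. Its first vertex is $D$-sparse;
let $X$ be the corresponding closed walk, shortcut to $U$. Replace $P$
by $X$ followed by an edge to the last vertex of $P$. This increases
$\pi(\mathcal P)-\alpha c(\mathcal P)$ by at least
$$\alpha c(P)-\alpha(K+1)D-\frac54c(P)-(K+1)D
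\geq\frac14c(P)-3(K+1)D>0,$$
a contradiction.
\end{proof}

Suppose that each walk of a family must pay a fee $\phi$, and write
$c_\phi(\mathcal P)=c(\mathcal P)+\phi|\mathcal P|$. This is the same as
closing every walk through a new root at distance $\phi/2$ from all
vertices, so Theorem~\ref{thm:round} applies.

\begin{prop}\label{prop:fee}
Fix $\Lambda$. Let the instance be sparse up to level $j$, let
$U\subseteq V$, and let $0<\phi\leq\Lambda D_j$. One can find in
polynomial time a family $\mathcal W$ of walks in $U$ such that
$$\pi(\mathcal W)-(1+\eps)c_\phi(\mathcal W)\geq
\pi(\mathcal P)-\alpha_1c_\phi(\mathcal P)$$
for every family $\mathcal P$ of walks in $U$, including the empty one.
\end{prop}

\begin{proof}
Let $\mathcal P$ maximize the right side, and let $\Theta$ be the
maximum. No edge of $\mathcal P$ is longer than $\phi$, since otherwise
we could delete it and pay another fee. Cut each walk into consecutive
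segments of length at most $\phi/\eps+\phi$, all but the last of length
at least $\phi/\eps$. This increases $c_\phi$ by a factor of at most
$1+\eps$. By Lemma~\ref{lem:optthin}, the segments are $\theta$-thin for
the constant $\theta=\max(\kappa,(1+1/\eps)\Lambda)$.

Let $a=(1+\eps)\alpha_0$. Consider the linear program, over all walks
$P$ in $U$,
$$\max\Big\{\sum_{v\in U}\pi_vy_v-a\sum_P\mu_P\,c_\phi(P)\;:\;
y_v\leq\sum_{P\ni v}\mu_P,\ \ 0\leq y\leq1,\ \ \mu\geq0\Big\},$$
and its dual
$$\min\{\pi(U)-w(U)\;:\;w(P)\leq a\,c_\phi(P)\text{ for all }P,\ \
0\leq w\leq\pi\}.$$
Given $0\leq w\leq\pi$, apply Proposition~\ref{prop:thin} to $w/a$, with
$\eta=\eps$ and all pairs of endpoints. If none of the walks returned
violates its dual constraint, we \emph{accept} $w$. In that case
$w(P)\leq(1+\eps)a\,c_\phi(P)$ for all $\theta$-thin $P$. Summing over
the segments gives $w(\mathcal P)\leq\alpha_1c_\phi(\mathcal P)$, and so
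$\pi(U)-w(U)\geq\pi(\mathcal P)-w(\mathcal P)\geq\Theta$.

We use this test within the ellipsoid method, as in \cite{CV}. Let $u>0$
be a rational number of polynomial size such that both sides of the
claimed inequality are always integer multiples of $u$. For a multiple
$\tau$ of $u$, add the constraint $\pi(U)-w(U)\leq\tau$ to the dual. The
ellipsoid method either finds an accepted $w$, and then
$\tau\geq\Theta$, or it proves infeasibility using polynomially many
walks. The first happens for $\tau=\pi(U)$ and the second for $\tau=-u$.
Binary search gives a $\tau$ such that the second happens for $\tau$ and
the first for $\tau+u$.

By duality, the primal restricted to the walks found for $\tau$ has
value greater than $\tau$. Apply Theorem~\ref{thm:round} to an optimal
solution, with lengths and fees multiplied by $1+\eps$. We get
$\mathcal W$ with $\pi(\mathcal W)-(1+\eps)c_\phi(\mathcal W)>\tau$.
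This value is a multiple of $u$, so it is at least $\tau+u\geq\Theta$.
\end{proof}

When sparsity cannot be certified, we can find a profit that no short
walk collects. It will pay for the contractions in the next section.

\begin{lem}\label{lem:test}
Given $z$ and $D$, one can in polynomial time either certify that $z$ is
$D$-sparse, or find a closed walk $Z$ through $z$ in $B(z,D)$ and
weights $0\leq w\leq\pi$, supported on $B(z,D)$, such that
$w(Z)-c(Z)\geq KD$ and $w(Y)\leq4c(Y)$ for every closed walk $Y$ through
$z$ in $B(z,D)$.
\end{lem}

\begin{proof}
Apply Proposition~\ref{prop:gw} on $B(z,D)$ with root $z$, budgets
$\pi/8$ and $Q=\{z\}$. Let $w=8p$, and let $X$ traverse the tree $F$
twice. By (i), $w(Y)\leq8\sum_{S:S\cap Y\neq\emptyset}\lambda_S\leq
4c(Y)$. By (ii), $c(X)\leq w(X)/2$, and $w=\pi$ on $B(z,D)\setminus X$.
If $c(X)\geq KD$, take $Z=X$.

Otherwise, apply Proposition~\ref{prop:thin} in $B(z,D)$ with
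$\theta=\kappa$ and $\eta=1/4$, from $z$ to each vertex, with prizes
$\pi$ outside $X$ and $0$ on $X$. If some walk returned has value at
least $(K+1)D$, close it with one edge to get $Z$. If none does, then
$X$ shows that $z$ is $D$-sparse.
\end{proof}

In the second outcome of the lemma we call $z$ \emph{dense}.

\section{Removing Dense Regions}\label{sec:dense}

We make the instance sparse one level at a time. At each level we
connect nearby dense vertices by trees, solve the problem around each
tree by Proposition~\ref{prop:fee}, and replace that region by a single
prize.

An optimal walk loses something whenever it crosses the boundary of a
region. A random radius, as in \cite{Bartal}, makes this loss small at
one level, but the same edge could be charged at every level. To prevent
this, we measure the radius in a second metric, in which the parts
already charged have length zero. Each vertex carries a number
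$\rho_v\geq0$, initially zero, and $c^*$ is the shortest-path metric for
the edge lengths
$$\max(0,\;c(u,v)-\rho_u-\rho_v).$$
At $v$ we also keep a reserve of $24\rho_v$, which pays for extending
the trees where $c$ and $c^*$ differ too much.

Stage $j\geq1$ receives $(c,\pi,\rho)$ such that the instance is sparse
up to level $j-1$ and $\rho_v\leq3D_j$ for all $v$. Write $D=D_j$ and
$R=D_{j+1}$, and note that $12D\leq R$. By scaling at the outset, we may
assume that $c$, $\rho$ and $D_0$ are integral. The stage has five
steps.

\begin{enumerate}
\item Apply Lemma~\ref{lem:test} to every vertex. Let $N$ be a maximal
set of dense vertices with pairwise distances greater than $6D$. Let
$S=N\cup\{s,t\}$, and let $F$ be the forest on $S$ with no edges.

\item While some $v$ has $c(S,v)>2c^*(S,v)+6D$, take a path realizing
$c^*(S,v)$ that meets $S$ only in its first vertex. Add its vertices to
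$S$ and its edges to $F$.

\item While two components of $F$ are within $c$-distance $10R$, join
them by a shortest edge. Then choose a representative $p$ in each
component, and call that component $(S_p,F_p)$.

\item Choose $i\in\{0,\ldots,1/\eps-1\}$ uniformly, and then an integer
$\xi\in[7\cdot2^iD,\,7\cdot2^{i+1}D)$ uniformly. Thus $7D\leq\xi<R$. Let
$f(v)=c^*(S,v)$, and define the \emph{regions}
$$U_p=\{v:f(v)\leq\xi,\ c(S_p,v)\leq3R\}.$$
Apply Proposition~\ref{prop:fee} to each $U_p$, with
$\phi=6\xi\leq6\Gamma^2D_{j-1}$, to get a family $\mathcal W_p$.

\item Let $c'$ be the shortest-path metric obtained by giving the edges
of $F$ length zero. For each representative $p$, set
$$\pi'_p=\pi(\mathcal W_p)-(1+\eps)c_\phi(\mathcal W_p)\geq0,
\qquad\rho'_p=3R.$$
Set $\pi'=0$ on $U_p\setminus\{p\}$ and $\rho'=0$ on
$S_p\setminus\{p\}$. All other values are unchanged. Output
$(c',\pi',\rho')$.
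\end{enumerate}

After Step 2, every vertex satisfies
\begin{equation}\label{eq:access}
c(S,v)\leq2f(v)+6D.
\end{equation}
So a vertex with $f(v)\leq R$ is within distance $3R$ of some $S_p$,
which is unique by Step 3. The regions therefore partition
$\{v:f(v)\leq\xi\}$. Moreover $S_p\subseteq U_p$, and $c(S_p,v)\leq3\xi$
for $v\in U_p$.

\begin{lem}\label{lem:sparse}
The instance $(c',\pi')$ is sparse up to level $j$.
\end{lem}

\begin{proof}
Distances to $S$ are the same for $c$ and $c'$. Let $z\in V$ and
$1\leq i\leq j$, and consider the $c'$-ball of radius $D_i$ around $z$.

If $c(S,z)\leq6D$, all vertices of the ball have $f\leq7D\leq\xi$, so
only representatives can have a positive prize there. Representatives
are more than $10R$ apart in $c'$, so the ball contains at most one. Let
$X$ go from $z$ to it and back, or stay at $z$ if there is none.

If $c(S,z)>6D$, then $z$ is not dense, by the maximality of $N$. Hence
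$z$ was $D_i$-sparse before the stage. The ball and the distances inside
it have not changed, and its prizes have not increased.
\end{proof}

Next we show that a solution of the new instance gives one of the old.

\begin{lem}\label{lem:lift}
From any $s$-$t$ walk $W'$, one can compute an $s$-$t$ walk $W$ with
$$\pi(W)+24\rho(W)-c(W)\geq\pi'(W')+24\rho'(W')-c'(W')-264R.$$
\end{lem}

\begin{proof}
Consider a path added in Step 2. Let $\ell$ be its $c$-length, let $d$
be the value of $c^*(S,v)$ at that time, and let $A$ be its set of new
vertices. Then $2d+6D<\ell\leq d+3D+2\rho(A)$, which gives
$\ell\leq4\rho(A)$. With $n_p=|N\cap S_p|$ and $e_p=|\{s,t\}\cap S_p|$,
we conclude that
\begin{equation}\label{eq:tree}
c(F_p)\leq4\rho(S_p)+10R(n_p+e_p).
\end{equation}

Join both ends of each walk of $\mathcal W_p$ to nearest vertices of
$S_p$. Add each edge of $F_p$ once or twice so that all degrees become
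even. This gives a closed walk $T$ through $S_p$ with
$c(T)\leq c_\phi(\mathcal W_p)+2c(F_p)$.

For $z\in N\cap S_p$, let $\ell_z$ be the total length of the steps of
$T$ that start in $B(z,3D)$. These balls are disjoint, so
$\sum_z\ell_z\leq c(T)$. Shortcutting $T$ to $B(z,D)$ gives a closed
walk of length at most $\ell_z$. Indeed, between consecutive visits to
$B(z,D)$, either $T$ stays in $B(z,3D)$, or its steps up to the first
exit from $B(z,3D)$ have length at least $2D$. The weights $w$ that
Lemma~\ref{lem:test} gives for $z$ therefore satisfy $w(T)\leq4\ell_z$.

If $\ell_z\leq KD/8$, we add the walk $Z$ of that lemma to $T$. The new
prize it collects in $B(z,D)\subseteq U_p$ exceeds its length by at
least $KD/2\geq132R$. If $\ell_z>KD/8$, then $\eps\ell_z\geq132R$. Let
$T_p$ be the closed walk obtained after treating all $z\in N\cap S_p$.
Then
$$\pi(T_p\cap U_p)-c(T_p)\geq\pi(\mathcal W_p)-(1+\eps)c(T)+132Rn_p
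\geq\pi'_p-4c(F_p)+132Rn_p.$$
Using (\ref{eq:tree}), $n_p+e_p\geq1$ and $24\rho'_p=72R$, we obtain
\begin{equation}\label{eq:pay}
\pi(T_p\cap U_p)+24\rho(S_p)-c(T_p)-2c(F_p)
\geq\pi'_p+24\rho'_p-132Re_p.
\end{equation}

Now expand every step of $W'$ into a shortest path, in which the edges
of $F$ are free. The other edges have total length $c'(W')$. For every
$S_p$ met by the expanded walk, delete pairs of copies of edges of $F_p$
as long as some edge is used more than twice, and add $T_p$. This
preserves connectivity and parities, so it gives an $s$-$t$ walk $W$.
The lemma follows by summing (\ref{eq:pay}) over these $p$, as
$\sum_pe_p\leq2$.
\end{proof}

In the other direction, the loss is paid for by the decrease of $c^*$.
Let $c'^*$ be the metric defined by $c'$ and $\rho'$. It does not depend
on $\xi$.

\begin{lem}\label{lem:loss}
For every $s$-$t$ walk $O$ there are an $s$-$t$ walk $O'$ and a number
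$\Xi\geq0$, both depending on $\xi$, such that $c'^*(O')=c'^*(O)$,
$$\pi'(O')-\alpha_2c'(O')\geq\pi(O)-\alpha_2c(O)-24\,\Xi,$$
and $E[\Xi]\leq R+2\eps\,(c^*(O)-c'^*(O))$.
\end{lem}

\begin{proof}
Let $\mathcal P_p$ be the family of maximal subwalks of $O$ in $U_p$.
Let $\nu=\sum_p|\mathcal P_p|$ and $\Xi=\xi\nu$. We obtain $O'$ by
replacing every member of $\mathcal P_p$ by the vertex $p$. The ends $s$
and $t$ are at $c'$-distance zero from their representatives, so they
can be put back for free.

Every $v\in U_p$ has $c'(p,v)\leq3\xi\leq\rho'_p$. Hence
$c'^*(O')=c'^*(O)$ and
$$c'(O')\leq c(O)-\sum_pc(\mathcal P_p)+6\xi\nu.$$
By Proposition~\ref{prop:fee},
$\pi'_p\geq\pi(\mathcal P_p)-\alpha_2(c(\mathcal P_p)+6\xi|\mathcal
P_p|)$. Since $\alpha_2\leq2$, the first inequality follows.

To bound $E[\Xi]$, note first that $c'^*\leq c^*$. Indeed, a vertex
whose $\rho$ was lowered is now at distance zero from a vertex with a
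larger value. Consider a step $(u,v)$ of $O$ with $f(u)<R$, and let
$S_p$ be within distance $3R$ of $u$. Let $u=u_0,\ldots,u_k=v$ be a path
realizing $c^*(u,v)$, and put $a_i=f(u)+c^*(u,u_i)$. Then
$$f(u_i)\leq a_i\qquad\text{and}\qquad
c(u_{i-1},u_i)\leq a_i-a_{i-1}+6D.$$
We claim that $c(S_p,u_i)\leq2a_i+6D\leq3R$ whenever $a_i\leq R$. By
(\ref{eq:access}), this bound holds for some component. For $i=0$ that
component is $S_p$. For $i>0$, induction gives $c(S_p,u_i)\leq5R$, so by
Step 3 it is again $S_p$.

If $a_k\leq R$, the claim gives $c'^*(u,v)=0$. Otherwise, let $i$ be the
first index with $a_i>R$. Then
$$c'(p,u_i)\leq(2a_{i-1}+6D)+(a_i-a_{i-1}+6D)\leq a_i+2R.$$
So $c'^*(p,u_i)\leq a_i-R$, and since $c'^*(u,p)=0$ we get
$c'^*(u,v)\leq a_k-R$. In both cases,
\begin{equation}\label{eq:drop}
c^*(u,v)-c'^*(u,v)\geq\min(a_k,R)-a_0.
\end{equation}

The claim also shows that $v\in U_p$ if $a_k\leq\xi$. Thus the step
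$(u,v)$ leaves a region only if $a_0\leq\xi<\min(a_k,R)$. Each integer
$x$ is chosen as $\xi$ with probability at most $2\eps/x$. By
(\ref{eq:drop}), the expectation of $\xi$ times the indicator that
$(u,v)$ leaves a region is at most $2\eps(c^*(u,v)-c'^*(u,v))$. A step
with $f(u)\geq R$ never leaves a region. Finally, $\nu$ is at most one
more than the number of steps that leave a region, and $\xi<R$.
\end{proof}

\begin{thm}\label{thm:main}
There is a randomized polynomial-time algorithm for the
prize-collecting stroll problem, and in particular for PC-TSP, whose
output $W$ has the following property with probability at least
$1-2^{-n}$: for every $s$-$t$ walk $O$,
$$c(W)+1.634\,\pi(V\setminus W)\leq
1.634\left(c(O)+\pi(V\setminus O)\right).$$
\end{thm}

\begin{proof}
It suffices to achieve (\ref{eq:profit}) with $\alpha=1.6337$, for
arbitrary prizes and for a fixed walk $O$ maximizing its right side. Let
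$\Delta\leq c(O)$ be the largest distance from $s$ to a vertex of $O$.
We try all values of $\Delta$ and delete the vertices farther than
$\Delta$ from $s$. The case $\Delta=0$ is trivial. Otherwise, choose
$D_0$ below all positive distances and a polynomially bounded $J\geq0$
with $D_{J+1}=\eps\Delta$. Then
$$\sum_{j=1}^JD_{j+1}\leq2\eps\,c(O).$$

Run stages $1,\ldots,J$. No stage decreases the smallest positive
distance, and all numbers keep polynomial size. By
Lemma~\ref{lem:sparse}, the final instance $(\bar c,\bar\pi)$ is sparse
up to level $J$. Its diameter is at most $2\Delta$.

Let $P$ be an $s$-$t$ walk maximizing $\bar\pi(P)-\alpha_2\bar c(P)$,
and let $\Theta$ be the maximum. We can find an $s$-$t$ walk $\bar W$
with $\bar\pi(\bar W)-\bar c(\bar W)\geq\Theta$ by taking the better of
two candidates. If $\bar c(P)\leq\Delta/\eps=\Gamma D_J/\eps^2$, then
$P$ is $\max(\kappa,\Gamma/\eps^2)$-thin by Lemma~\ref{lem:optthin}, and
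Proposition~\ref{prop:thin} with $\eta=\eps$ gives $\bar W$. Otherwise,
apply Proposition~\ref{prop:fee} with $U=V$ and $\phi=2\Delta$, and
concatenate the resulting walks into an $s$-$t$ walk. The fees pay for
all connecting edges but one, so
$$\bar\pi(\bar W)-\bar c(\bar W)\geq
\bar\pi(P)-\alpha_1(\bar c(P)+2\Delta)-2\Delta
\geq\bar\pi(P)-(\alpha_1+6\eps)\bar c(P)=\Theta.$$

Apply Lemma~\ref{lem:lift} to the stages in reverse order, shortcutting
after each. Since $\rho=0$ initially, we get a walk $W$ in the original
instance with
$$\pi(W)-c(W)\geq\Theta-528\,\eps\,c(O).$$

Now apply Lemma~\ref{lem:loss} to the stages in order, starting from
$O$, and let $\Xi_j$ be the number it gives in stage $j$. Then
$$\Theta\geq\pi(O)-\alpha_2c(O)-24\sum_j\Xi_j.$$
The bound on $E[\Xi_j]$ holds conditionally on the earlier stages, and
the decreases of $c^*$ telescope. Since $c^*=c$ initially,
$E[\sum_j\Xi_j]\leq4\eps\,c(O)$. So with probability at least $1/2$ we
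have $\sum_j\Xi_j\leq8\eps\,c(O)$, and then
$$\pi(W)-c(W)\geq\pi(O)-(\alpha_2+720\eps)c(O)
\geq\pi(O)-1.6337\,c(O).$$
We repeat the algorithm $n$ times and return the best walk.
\end{proof}

Theorem~\ref{thm:main} has the usual consequence for quotas. Let
$\mathrm{OPT}_k>0$ be the length of a shortest $s$-$t$ walk visiting at
least $k$ vertices. With a common prize $\lambda$, the proof gives a
walk $W$ with $c(W)\leq1.6337\,\mathrm{OPT}_k+\lambda(|W|-k)$. Bisection
on $\lambda$ then yields a distribution on two walks which, in
expectation, visits at least $k$ vertices and has length at most
$1.634\,\mathrm{OPT}_k$. We do not obtain a single walk with both
properties.

Finally, Sections~\ref{sec:sparse} and~\ref{sec:dense} use
Theorem~\ref{thm:round} only as a black box, and $\eps$ can be taken
arbitrarily small. If that theorem holds with some other constant
$\alpha_0\in[3/2,2)$, then PC-TSP has an LMP
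$(\alpha_0+\eta)$-approximation algorithm for every $\eta>0$. To match
Christofides' factor up to $\eta$, it is therefore enough to round
closed walks through a common vertex with factor $3/2$. We leave this
open.

\end{document}
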